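# Heat kernel entropy and the metric realization of Bakry–Émery diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a diffusion with Bakry–Émery curvature bounded below is the heat flow of a metric measure space. The data are a probability space and an irreducible, strongly local Dirichlet form satisfying $\mathrm{BE}(K,\infty)$. No topology, distance or dimension bound is given. Let $H(t)$ be the mean entropy of the heat kernel. We prove that the form is the Cheeger energy of an $\mathrm{RCD}(K,\infty)$ space whenever $H$ is integrable at $t=0$. This condition is also necessary if $K\ge0$, and for every $K$ among spaces of finite variance.

The criterion comes from a two-sided, dimension-free formula for the mean square displacement of Brownian motion in terms of $H$. For $K\ge 0$ it shows that the mean squared distance between two points is comparable to $\int_0^\infty H\,dt$, with universal constants. We derive a sharp spectral condition for a diffusion to be RCD, a formula for the distortion-rate function, and a necessary and sufficient precompactness criterion without a dimension bound.

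## 1. Introduction

Lower Ricci curvature bounds have two synthetic descriptions. That of Bakry and Émery [7] concerns a Markov semigroup and needs only a measure space. That of Lott–Villani [19] and Sturm [22] concerns optimal transport and needs a distance. Ambrosio, Gigli and Savaré [3] proved that the two agree, provided the semigroup already comes with a good distance. The purpose of this paper is to decide, from the semigroup alone, when it does.

*The condition $\mathrm{BE}(K,\infty)$ and RCD spaces.* Let $\mathcal E$ be a strongly local symmetric Dirichlet form on a standard Borel probability space $(X,m)$, with mass preserving semigroup $P_t$. It satisfies $\mathrm{BE}(K,\infty)$ if it has a carré du champ $\Gamma$ with
$$\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f).$$
We say that $\mathcal E$ is *realized* by a metric measure space $(Y,d,n)$ if there is a measurable map $\iota:X\to Y$ with $\iota_\sharp m=n$ such that $f\mapsto f\circ\iota$ maps $L^2(Y,n)$ onto $L^2(X,m)$ and
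$$\mathcal E(f\circ\iota)=2\,\mathsf{Ch}(f).$$
Here $\mathsf{Ch}$ is the Cheeger energy. Metric measure spaces are complete and separable, and carry a probability measure of full support. Their *variance* is
$$\operatorname{Var}(Y)=\iint d^2\,dn\,dn .$$

The main theorem of [3] produces an $\mathrm{RCD}(K,\infty)$ space under three further hypotheses:

- a Polish topology is given;
- the intrinsic distance is finite and complete, and induces that topology;
- bounded functions with $\Gamma(f)\le1$ have continuous representatives.

The finite-dimensional equivalences [4, 13] rest on assumptions of the same kind. These cannot simply be omitted. The Ornstein–Uhlenbeck form on Wiener space satisfies $\mathrm{BE}(1,\infty)$, yet almost all pairs of points are at infinite distance. Honda [16] gave compact examples in which the continuity hypothesis fails.

*Earlier work.* One response has been to allow infinite distances. This is the theory of extended spaces of Ambrosio–Erbar–Savaré [1], developed further in [15, 23]. In another direction, Picerni [20] removed the volume growth hypothesis, while keeping the metric and the Sobolev-to-Lipschitz property.

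Sufficient conditions for a bounded intrinsic distance go back to Bakry [6], Bakry–Ledoux [8] and Bendikov–Saloff-Coste [9]. They use no curvature, and lead to conditions of Dudley type such as
$$\int_0^1\sqrt{t^{-1}\log\|P_t\|_{1\to\infty}}\;dt<\infty .$$
Such conditions are not necessary. The square root appears because the contributions of different scales are added by the triangle inequality. We shall show that, under a lower Ricci bound, they add like orthogonal vectors.

*The entropy criterion.* Let $m_t$ be the symmetric probability measure on $X\times X$ defined by $m_t(A\times B)=\int_AP_t1_B\,dm$, and put
$$H(t):=\operatorname{Ent}(m_t\,|\,m\otimes m)\in[0,\infty].\tag{1.1}$$
If $P_t$ has a kernel $p_t$, then $H(t)=\iint p_t\log p_t\,dm\,dm$; otherwise $H(t)=\infty$. Equivalently, $H(t)$ is the mutual information between the positions of the stationary diffusion at times $0$ and $t$. The form $\mathcal E$ is *irreducible* if it vanishes only on constants. This is necessary for a realization by an RCD space.

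**Theorem 1.1 (Main result).** *Let $\mathcal E$ be irreducible and satisfy $\mathrm{BE}(K,\infty)$, with $K\in\mathbb R$. Consider the condition*
$$\int_0^1H(t)\,dt<\infty.\tag{1.2}$$

(i) *If (1.2) holds, then $\mathcal E$ is realized by an $\mathrm{RCD}(K,\infty)$ space.*

(ii) *If $K\ge0$, then $\mathcal E$ is realized by an $\mathrm{RCD}(K,\infty)$ space if and only if (1.2) holds.*

(iii) *For every $K$, the form $\mathcal E$ is realized by an $\mathrm{RCD}(K,\infty)$ space of finite variance if and only if (1.2) holds and $\sup\{\operatorname{Var}_m(f):\Gamma(f)\le1\}<\infty$.*

Thus all the topological hypotheses of [3] are replaced by one integral condition on the semigroup. We do not treat infinite measures, and for $K<0$ we do not characterize the spaces of infinite variance (see Remark 4.3).

*The size of the space.* Theorem 1.1 is the qualitative form of the following estimate. To our knowledge its upper bounds are new even for closed Riemannian manifolds. Throughout the paper,
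$$\kappa:=\max\{-K,0\}.$$

**Theorem 1.2.** *Let $(X,d,m)$ be an $\mathrm{RCD}(K,\infty)$ space satisfying (1.2). For every $t>0$,*
$$2e^{-\kappa t}\int_0^t\big(H(s)-H(t)\big)ds\;\le\;\int d^2\,dm_t\;\le\;256\,e^{2\kappa t}\int_0^t\big(H(s)-H(t)\big)ds.\tag{1.3}$$
*If $K\ge0$, then (1.2) is automatic and*
$$2\int_0^\infty H(t)\,dt\;\le\;\operatorname{Var}(X)\;\le\;256\int_0^\infty H(t)\,dt.\tag{1.4}$$

The lower bounds follow quickly from the evolution variational inequality of [2]. The work is in the upper bounds, which must be proved before any distance is available.

*The idea of the proof.* We sample a point from the heat kernel in dyadic steps, from coarse scales to fine ones. We then move it continuously to an independent sample.

To renew the randomness of one step, we shrink its duration to zero and let it grow again. The resulting velocity may be very large, but the next step damps it. After damping, the cost at scale $s$ is of order $s\,(H(s/2)-H(s))$.

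The curvature bound lets the finer steps follow this motion with no loss beyond the factor $e^{\kappa s}$. A symmetry of the velocities makes the costs of different scales exactly orthogonal. Half of the steps can be renewed simultaneously, so two passes suffice.

The model for this argument is the Maurey–Pisier rotation of two Gaussian vectors [21]. Our motions are generalized incompressible flows in the sense of Brenier [11], and the damping is measured by the metric of Gigli–Mantegazza [14]. The two passes are combined using causal couplings, as in [17].

*Plan of the paper.* Section 2 sets up a first order calculus for the heat kernel. Section 3 constructs the motions and proves the key estimate, Theorem 3.7. Section 4 builds the metric space and proves Theorems 1.1 and 1.2. Section 5 contains the applications.

## 2. Γ-calculus, heat kernels and Fisher information

### 2.1. Dirichlet forms and coordinates

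Let $\mathcal E$ be as in the Introduction and satisfy $\mathrm{BE}(K,\infty)$. We write $\mathbb V$ for its domain and $\Delta$ for its generator. Then $1\in\mathbb V$ and $\mathcal E(f,g)=\int\Gamma(f,g)\,dm$. For $f\in\mathbb V$, $g\in L^2(m)$ and $t>0$, the following standard inequalities hold $m$-a.e. [3, Corollary 2.3]:
$$\Gamma(P_tf)\le e^{2\kappa t}P_t\Gamma(f),\tag{2.1}$$
$$\Gamma(P_tg)\le \frac{e^{2\kappa t}}{2t}\big(P_t(g^2)-(P_tg)^2\big),\tag{2.2}$$
$$P_t(f^2)-(P_tf)^2\le 2te^{2\kappa t}P_t\Gamma(f).\tag{2.3}$$

The space $\mathbb V$ is separable. Take a dense sequence $(f_i)$ and apply the Gram–Schmidt procedure pointwise to the matrix $\Gamma(f_i,f_j)(x)$. This gives a linear map
$$D:\mathbb V\to L^2(X,m;\ell^2),\qquad\langle Df,Dg\rangle=\Gamma(f,g).$$
The chain rule for $\Gamma$ [10, Chapter I] gives $D\varphi(f_1,\dots,f_n)=\sum_i\partial_i\varphi\,Df_i$ for $\varphi\in C^1$ and bounded $f_i\in\mathbb V$.

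Choose functions $x_i\in\mathbb V$ with $|x_i|\le1$ whose span is dense in $\mathbb V$. They generate the σ-algebra of $X$ up to null sets. In Sections 2 and 3 we may therefore assume that
$$X=[-1,1]^{\mathbb N},\qquad\text{with coordinates }x_i.$$
The countable algebra $\mathcal A$ of rational polynomials in the coordinates is dense in $\mathbb V$. It is also dense in $L^2(\nu)$ for every Borel probability measure $\nu$ on $X$.

### 2.2. Differentiating the heat kernel

From here to the end of Section 3 we assume that $H(t)<\infty$ for all $t>0$. We disintegrate
$$m_t(dx,dy)=m(dx)\,p_t^x(dy)=m(dy)\,p_t^y(dx).$$

Fix $t>0$. For a.e. $x$, the inequalities (2.1)–(2.3) hold simultaneously for all functions in $\mathcal A$. They define two bounded operators
$$S_t^x:L^2(p_t^x)\to\ell^2,\qquad S_t^xf=DP_tf(x),$$
$$T_t^x:L^2(p_t^x;\ell^2)\to\ell^2,\qquad T_t^x(Df)=DP_tf(x),$$
where $T_t^x$ is set equal to zero on the orthogonal complement of $\{Df:f\in\mathcal A\}$. By approximation, for each fixed $f$ in $L^2(m)$ or $\mathbb V$ respectively, these identities hold for a.e. $x$. From (2.1) and (2.2),
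$$\|T_t^x\|\le e^{\kappa t},\qquad\|S_t^x\|^2\le\frac{e^{2\kappa t}}{2t},\qquad S^x_t1=0.\tag{2.4}$$

All these objects can be chosen jointly measurable in $(t,x)$. Indeed, for $f\in\mathcal A$ the curves $t\mapsto P_tf$ and $t\mapsto DP_tf$ are continuous in $L^2$, so they have jointly Borel versions. The operators are then expanded in the orthonormal systems obtained from $\mathcal A$ by Gram–Schmidt. Series that converge in an $L^2$ space are always replaced by Borel versions of their sums.

Define the Fisher information by means of the Hilbert–Schmidt norm:
$$I_t(x):=\|S_t^x\|_{\rm HS}^2,\qquad F(t):=\int I_t\,dm.$$

**Lemma 2.1.** *The function $H$ is nonincreasing, and*
$$F(t)\le\frac{2e^{\kappa t}}{t}\big(H(t/2)-H(t)\big).\tag{2.5}$$

*Proof.* Let $A$ be a Borel set and $\varepsilon>0$. Put $u_r=P_r1_A+\varepsilon$ and $\phi(r)=\int\Gamma(u_r)/u_r\,dm$. Then
$$\frac{d}{dr}\int u_r\log u_r\,dm=-\phi(r).$$
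For $0<r<t$, the Cauchy–Schwarz inequality, (2.1) and the symmetry of $P_{t-r}$ give
$$\phi(t)=\mathcal E(u_r,P_{t-r}\log u_t)\le\phi(r)^{1/2}\Big(\int u_r\,\Gamma(P_{t-r}\log u_t)\,dm\Big)^{1/2}\le e^{\kappa(t-r)}\phi(r)^{1/2}\phi(t)^{1/2}.$$
Hence $\phi(t)\le e^{\kappa t}\phi(r)$ for $r\in[t/2,t]$.

Integrate over this interval, let $\varepsilon\downarrow0$, and sum over the sets $A$ of a finite partition $\mathcal P$. We obtain
$$\int\sum_{A\in\mathcal P}\frac{|S_t^x1_A|^2}{p_t^x(A)}\,m(dx)\le\frac{2e^{\kappa t}}t\big(H_{\mathcal P}(t/2)-H_{\mathcal P}(t)\big),$$
where terms with zero denominator are omitted and
$$H_{\mathcal P}(r)=\sum_{A\in\mathcal P}\int P_r1_A\log\frac{P_r1_A}{m(A)}\,dm.$$
The function $H_{\mathcal P}$ is nonincreasing.

Now let $\mathcal P$ run through an increasing sequence of partitions that generates the Borel sets. Then $H_{\mathcal P}(r)$ increases to $H(r)$. The functions $1_A/\sqrt{p_t^x(A)}$ are orthonormal in $L^2(p_t^x)$ and their spans exhaust this space, so the integrand on the left increases to $I_t(x)$. ∎

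In particular $F$ is locally bounded on $(0,\infty)$, and $S_t^x$ is Hilbert–Schmidt for a.e. $x$. It therefore has a kernel $\sigma_t(x,y)\in\ell^2$:
$$S_t^xg=\int g(y)\,\sigma_t(x,y)\,p_t^x(dy),\qquad\int|\sigma_t|^2\,dm_t=F(t).$$
On a manifold, $\sigma_t(x,y)=\nabla_x\log p_t(x,y)$. Finally, put
$$G_t(x):=T_t^x(T_t^x)^*,$$
a nonnegative operator on $\ell^2$.

**Lemma 2.2.** *Let $t>0$. The following hold almost everywhere.*

(a) *$\int\sigma_t(x,y)\,p_t^x(dy)=0$. Moreover, for every nonnegative trace class operator $G$ on $\ell^2$,*
$$\int\langle\sigma_t(x,y),G\sigma_t(x,y)\rangle\,p_t^x(dy)\le\frac{e^{2\kappa t}}{2t}\operatorname{tr}G.$$

(b) *$\|G_t(x)\|\le e^{2\kappa t}$ and $\operatorname{tr}G_t(x)\le2te^{2\kappa t}I_t(x)$.*

(c) *For every $f\in\mathbb V$,*
$$\Delta P_tf(y)=-\int\langle Df(x),\sigma_t(x,y)\rangle\,p_t^y(dx).$$

*Proof.* (a) The first integral is $S_t^x1=0$. The second is $\operatorname{tr}\big(GS_t^x(S_t^x)^*\big)$, and we apply (2.4).

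(b) The norm bound is (2.4). By (2.3), the map $Df\mapsto f-\int f\,dp_t^x$ extends to an operator $R:L^2(p_t^x;\ell^2)\to L^2(p_t^x)$ with $\|R\|^2\le2te^{2\kappa t}$, equal to zero on the orthogonal complement of the gradients. Since $T_t^x=S_t^xR$,
$$\operatorname{tr}G_t(x)=\|T_t^x\|_{\rm HS}^2\le\|R\|^2I_t(x).$$

(c) For $g\in L^2(m)$,
$$\int g\,\Delta P_tf\,dm=-\int\langle Df,DP_tg\rangle\,dm=-\int g(y)\langle Df(x),\sigma_t(x,y)\rangle\,dm_t.$$
Disintegrate $m_t$ with respect to $y$. ∎

## 3. Stationary motions and the displacement estimate

### 3.1. Motions and their lifts

All auxiliary probability spaces are standard Borel. Motions are parametrized by $\theta$, which is unrelated to the time of the semigroup.

**Definition 3.1 (Motion).** A *motion* on a compact interval $J$ is a random continuous path $(y_\theta)_{\theta\in J}$ in $X$, together with a measurable $\ell^2$-valued process $(v_\theta)$, with the following properties.

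- Each $y_\theta$ has law $m$.
- The *action* $\mathbb E\int_J|v_\theta|^2d\theta$ is finite.
- For every $f\in\mathbb V$ and all $\theta_0<\theta_1$ in $J$, almost surely
$$f(y_{\theta_1})-f(y_{\theta_0})=\int_{\theta_0}^{\theta_1}\langle Df(y_\theta),v_\theta\rangle\,d\theta.\tag{3.1}$$

The motion is *balanced* if $\mathbb E[v_\theta\,|\,y_\theta]=0$ for a.e. $\theta$.

Both sides of (3.1) are continuous from $\mathbb V$ to $L^1(\mathbb P)$, so it suffices to check (3.1) for the coordinates. For every $g\in L^2(m)$, the map $\theta\mapsto g(y_\theta)$ is continuous in $L^2(\mathbb P)$, as one sees by approximating $g$ with continuous functions.

We use the superposition principle of Ambrosio–Trevisan [5, Theorem 7.1]. Let $(\nu_\theta)$ be a weakly continuous curve of probability measures on $\mathbb R^{\mathbb N}$. Suppose that it solves the continuity equation, tested with smooth cylindrical functions, for a Borel vector field $c$ whose components are integrable with respect to $\nu_\theta\,d\theta$. Then the $\nu_\theta$ are the marginals of a probability measure on continuous paths solving $\dot\gamma=c_\theta(\gamma)$ componentwise.

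**Lemma 3.2 (Lifting).** *Let $(\mu_\theta^\omega)_{\theta\in J}$ be a measurable family of random probability measures on $X$, with $\mathbb E\mu_\theta=m$ for every $\theta$. Let $b^\omega_\theta(z)\in\ell^2$ be jointly measurable, with $\mathbb E\int_J\int|b_\theta|^2d\mu_\theta\,d\theta<\infty$. Suppose that for every $f\in\mathbb V$ and all $\theta_0<\theta_1$, almost surely*
$$\int f\,d\mu_{\theta_1}-\int f\,d\mu_{\theta_0}=\int_{\theta_0}^{\theta_1}\!\int\langle Df,b_\theta\rangle\,d\mu_\theta\,d\theta.\tag{3.2}$$
*Then an extension of the probability space carries a motion $(z_\theta,b^\omega_\theta(z_\theta))$ such that, for each $\theta$, the conditional law of $z_\theta$ given $\omega$ is $\mu_\theta^\omega$.*

*Proof.* Regard $\omega$ as a point of $[0,1]$. Consider the measures $\nu_\theta=\mathbb P(d\omega)\,\mu_\theta^\omega(dz)$ on $[0,1]\times X$, and the vector field
$$c=\big(0,\langle Dx_1,b\rangle,\langle Dx_2,b\rangle,\dots\big).$$
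Its components are integrable by the Cauchy–Schwarz inequality.

By (3.2) and the chain rule, the integrated continuity equation holds for test functions $\chi(\omega)\varphi(x_1,\dots,x_n)$. Sums of these are $C^1$-dense on each finite-dimensional cube. Hence the equation holds for all smooth cylindrical functions, and $\nu_\theta$ is weakly continuous. Apply the superposition principle. The first coordinate of the resulting paths is constant, and (3.1) holds for all the $x_i$. ∎

**Lemma 3.3 (Transport by the heat kernel).** *Let $(y,v)$ be a motion on $J$, and let $\tau:J\to(0,\infty)$ be of class $C^1$. Then the hypotheses of Lemma 3.2 hold for*
$$\mu_\theta=p_{\tau(\theta)}^{y_\theta},\qquad b_\theta(z)=\big[(T_{\tau(\theta)}^{y_\theta})^*v_\theta\big](z)-\tau'(\theta)\,\sigma_{\tau(\theta)}(z,y_\theta).\tag{3.3}$$

*Proof.* Invariance of $m$ gives $\mathbb E\mu_\theta=m$. Square integrability follows from (2.4) and the local boundedness of $F$.

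For $f\in\mathbb V$, the curve $f_\theta=P_{\tau(\theta)}f$ is of class $C^1$ in $\mathbb V$, with derivative $\tau'\Delta f_\theta$. For $\alpha<\beta$ in $J$, (3.1) gives
$$f_\beta(y_\beta)-f_\alpha(y_\alpha)=\int_\alpha^\beta\langle Df_\alpha(y_\theta),v_\theta\rangle\,d\theta+\int_\alpha^\beta\tau'(\theta)\,\Delta f_\theta(y_\beta)\,d\theta.$$
Sum over a partition of $[\theta_0,\theta_1]$ and let its mesh tend to zero. Each $y_\theta$ has law $m$, and $\theta\mapsto g(y_\theta)$ is $L^2$-continuous uniformly for $g$ in compact subsets of $L^2(m)$. So the sums converge in $L^1(\mathbb P)$, and
$$f_{\theta_1}(y_{\theta_1})-f_{\theta_0}(y_{\theta_0})=\int_{\theta_0}^{\theta_1}\Big(\langle Df_\theta(y_\theta),v_\theta\rangle+\tau'(\theta)\Delta f_\theta(y_\theta)\Big)d\theta.$$
This is (3.2), by the definition of $T_\tau^y$ and Lemma 2.2(c). ∎

### 3.2. The action estimate

The next proposition renews the randomness at one scale. It is essential that, when $\kappa=0$, the old action enters (3.4) with coefficient exactly one.

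**Proposition 3.4 (Resampling).** *Let $(y,v)$ be a balanced motion on $[0,1]$ with action $A$, defined on $(\Omega,\mathcal G,\mathbb P)$, and let $s>0$. An extension of this space carries random points $u_0,u_1$ and a balanced motion $(z,w)$ on $[0,1]$ with the following properties.*

(a) *Given $\mathcal G$, the points $u_0$ and $u_1$ are independent, with laws $p_{2s}^{y_0}$ and $p_{2s}^{y_1}$.*

(b) *Given $\mathcal G$, $u_0$ and $u_1$, the point $z_i$ has law $p_s^{u_i}$, for $i=0,1$.*

(c) *The action of $(z,w)$ is at most*
$$e^{6\kappa s}\big(A+32s^2F(s)\big).\tag{3.4}$$

*Proof.* Put
$$\tau(\theta)=2s(1-2\theta)^2.$$
Then $\tau(0)=\tau(1)=2s$ and $\tau(1/2)=0$. Also $\tau\le2s$ and $(\tau')^2=32s\tau$.

*Step 1: the intermediate process.* Cover $[0,1/2)$ by consecutive compact intervals. On each of them, Lemmas 3.2 and 3.3 lift the measures $p_{\tau(\theta)}^{y_\theta}$. Given $\omega$, consecutive lifts have the same law at their common endpoint, so they can be glued by disintegration. Do the same on $(1/2,1]$, and take the two halves conditionally independent given $\mathcal G$. Set $u_{1/2}=y_{1/2}$.

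We obtain a process $(u_\theta)$ satisfying (a). It is a motion on every compact interval not containing $1/2$. Given $\mathcal G$, the point $u_\theta$ has law $p_{\tau(\theta)}^{y_\theta}$, and its velocity is
$$\xi_\theta=\beta_\theta-\tau'\sigma_\tau(u_\theta,y_\theta),\qquad\beta_\theta:=\big[(T_\tau^{y_\theta})^*v_\theta\big](u_\theta).$$
Here and below $\tau=\tau(\theta)$. The action of $u$ near $\theta=1/2$ may be infinite.

*Step 2: the damped velocity.* We claim that, for a.e. $\theta$,
$$\mathbb E\langle\xi_\theta,G_s(u_\theta)\xi_\theta\rangle\le e^{6\kappa s}\big(\mathbb E|v_\theta|^2+32s^2F(s)\big).\tag{3.5}$$
We drop the subscript $\theta$ and expand the left side into three terms.

First, by (2.4) and Lemma 2.2(b),
$$\mathbb E\langle\beta,G_s(u)\beta\rangle\le e^{2\kappa s}\,\mathbb E\|(T_\tau^y)^*v\|^2\le e^{6\kappa s}\,\mathbb E|v|^2.$$

Second, consider the mixed term. Define
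$$\Psi(x):=T_\tau^x\big[G_s(\cdot)\,\sigma_\tau(\cdot,x)\big].$$
This is a deterministic function of $x$, and it belongs to $L^2(m;\ell^2)$ because $F(\tau)<\infty$. Conditioning on $\mathcal G$ and using that $(y,v)$ is balanced,
$$\mathbb E\langle\beta,G_s(u)\sigma_\tau(u,y)\rangle=\mathbb E\langle v,\Psi(y)\rangle=0.$$

Third, the pair $(u,y)$ has law $m_\tau$. So, given $u$, the point $y$ has law $p_\tau^u$. Lemma 2.2(a) and (b) yield
$$(\tau')^2\,\mathbb E\langle\sigma_\tau(u,y),G_s(u)\sigma_\tau(u,y)\rangle\le(\tau')^2\,\frac{e^{2\kappa\tau}}{2\tau}\,2se^{2\kappa s}F(s)\le32e^{6\kappa s}s^2F(s).$$
This proves (3.5).

*Step 3: the new motion.* Put
$$\mu_\theta=p_s^{u_\theta},\qquad b_\theta=(T_s^{u_\theta})^*\xi_\theta.$$
Then $\int|b_\theta|^2d\mu_\theta=\langle\xi_\theta,G_s(u_\theta)\xi_\theta\rangle$. By (3.5), $\mathbb E\int_0^1\!\int|b_\theta|^2d\mu_\theta\,d\theta$ is bounded by (3.4).

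Apply Lemma 3.3 to $u$ with the constant time $s$. It gives (3.2) on every compact interval not containing $1/2$. To cross $1/2$, take $f\in\mathbb V$ and $g=P_sf$. As $\theta\to1/2$,
$$\mathbb E|g(u_\theta)-g(y_\theta)|^2=2\int g\,(g-P_{\tau(\theta)}g)\,dm\longrightarrow0,$$
while $g(y_\theta)\to g(y_{1/2})$ in $L^2(\mathbb P)$. Thus $\theta\mapsto\int f\,d\mu_\theta=g(u_\theta)$ is $L^2$-continuous at $1/2$. The integrand on the right of (3.2) is integrable on $[0,1]\times\Omega$, so (3.2) holds on all of $[0,1]$.

Lemma 3.2, applied on the space that carries both $\omega$ and the path $u$, gives a motion $(z,w)$ satisfying (b) and (c).

*Step 4: the new motion is balanced.* Let $\Xi\in L^2(m;\ell^2)$. For every $r>0$, the function $x\mapsto T_r^x\Xi$ also belongs to $L^2(m;\ell^2)$. For a.e. $\theta$,
$$\mathbb E\langle\xi,\Xi(u)\rangle=\mathbb E\langle v,T_\tau^y\Xi\rangle-\tau'\,\mathbb E\langle\sigma_\tau(u,y),\Xi(u)\rangle=0.$$
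The first term vanishes because $(y,v)$ is balanced, and the second by Lemma 2.2(a). Hence $\mathbb E[\xi\,|\,u]=0$. It follows that
$$\mathbb E\langle w,\Xi(z)\rangle=\mathbb E\langle\xi,T_s^u\Xi\rangle=0,$$
that is, $\mathbb E[w\,|\,z]=0$. ∎

### 3.3. Causal couplings

Fix positive times $s_1,\dots,s_k$. A *heat chain* is a Markov chain $(Y_0,\dots,Y_k)$ in which $Y_0$ has law $m$ and the $j$-th transition kernel is $p_{s_j}$.

**Definition 3.5 (Causal coupling).** A coupling of two heat chains $Y,Y'$ is *causal* if $Y_0=Y_0'$ and, for every $j\ge1$, the conditional laws of $Y_j$ and $Y_j'$ given $(Y_i,Y_i')_{i<j}$ are $p_{s_j}^{Y_{j-1}}$ and $p_{s_j}^{Y'_{j-1}}$. It is *free at level $j$* if $Y_j$ and $Y_j'$ are also conditionally independent given these variables.

**Lemma 3.6.** *Consider two causal couplings such that, at each level, at least one of them is free. Then there are heat chains $Y,Y',Y''$ such that $(Y,Y')$ and $(Y',Y'')$ have the two given laws, and $(Y_k,Y_k'')$ has law $m_{2(s_1+\dots+s_k)}$.*

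*Proof.* Start from a common point $Y_0$ with law $m$, and proceed level by level. Given the earlier levels, draw $Y_j'$ from $p_{s_j}^{Y'_{j-1}}$. Then draw $Y_j$ and $Y_j''$ independently, each from its conditional law in the corresponding coupling, given $Y_j'$ and the earlier levels of that coupling. By causality, both pairs have the prescribed laws.

Since one of the couplings is free at level $j$, one of the last two draws does not depend on $Y_j'$. Hence, given the earlier levels, $(Y_j,Y_j'')$ has law $p_{s_j}^{Y_{j-1}}\otimes p_{s_j}^{Y''_{j-1}}$. So $Y$ and $Y''$ are conditionally independent given $Y_0$. The claim follows from symmetry and the semigroup property. ∎

**Theorem 3.7 (Displacement estimate).** *Let $(f_i)$ be a countable family in $\mathbb V$ with $\Gamma(f_i)\le1$. For every $t>0$,*
$$\int\sup_i|f_i(x)-f_i(y)|^2\,m_t(dx,dy)\le256\,e^{2\kappa t}\int_0^{t/8}\big(H(s)-H(t/8)\big)\,ds.\tag{3.6}$$

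*Proof.* By monotone convergence we may assume that there are only $N<\infty$ functions. Put $\rho(x,y)=\max_i|f_i(x)-f_i(y)|$. We use two bounds for $\rho$. First, for every $r>0$,
$$\int\rho^2dm_r\le2\sum_i\int f_i(f_i-P_rf_i)\,dm\le2Nr.\tag{3.7}$$
Second, by (3.1), for every motion $(z,w)$ on $[0,1]$,
$$\mathbb E\rho^2(z_0,z_1)\le\mathbb E\int_0^1|w_\theta|^2d\theta.\tag{3.8}$$

Let $s_j=2^{-j-1}t$ for $j\ge1$, so that $s_j=2s_{j+1}$ and $\sum_js_j=t/2$. Fix $n\ge1$.

*First pass.* Let $Y_0$ have law $m$. The constant path at $Y_0$ is a balanced motion with zero action. Apply Proposition 3.4 successively with $s=s_2,s_4,\dots,s_{2n}$, each time to the motion produced by the preceding application. In the $l$-th application, set
$$(Y_{2l-1},Y'_{2l-1})=(u_0,u_1),\qquad(Y_{2l},Y'_{2l})=(z_0,z_1).$$
By parts (a) and (b) of the proposition, this defines a causal coupling that is free at every odd level.

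Since $6s_{2l}=2(s_{2l-1}+s_{2l})$, the exponential factors in (3.4) have product at most $e^{\kappa t}$. By (3.8),
$$\mathbb E\rho^2(Y_{2n},Y'_{2n})\le A_1:=32e^{\kappa t}\sum_{j\ge2\text{ even}}s_j^2F(s_j).$$

*Second pass.* Now let the two chains coincide at levels $0$ and $1$. Start from the constant motion at their common level $1$, and apply Proposition 3.4 with $s=s_3,s_5,\dots,s_{2n+1}$. This gives a causal coupling $(Y',Y'')$ that is free at the levels $2,4,\dots,2n$, with
$$\mathbb E\rho^2(Y'_{2n+1},Y''_{2n+1})\le A_2:=32e^{\kappa t}\sum_{j\ge3\text{ odd}}s_j^2F(s_j).$$
By (3.7) and the triangle inequality,
$$\big(\mathbb E\rho^2(Y'_{2n},Y''_{2n})\big)^{1/2}\le\sqrt{A_2}+2\sqrt{2Ns_{2n+1}}.$$

*Conclusion.* Combine the two couplings, on levels $0,\dots,2n$, by Lemma 3.6. The pair $(Y_{2n},Y''_{2n})$ has law $m_{t_n}$, where $t_n=(1-4^{-n})t$. Using the semigroup property and (3.7) once more,
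$$\|\rho\|_{L^2(m_t)}\le\sqrt{A_1}+\sqrt{A_2}+2\sqrt{2Ns_{2n+1}}+\sqrt{2N(t-t_n)}.$$
Let $n\to\infty$ and apply Lemma 2.1:
$$\int\rho^2dm_t\le64e^{\kappa t}\sum_{j\ge2}s_j^2F(s_j)\le256e^{2\kappa t}\sum_{j\ge2}s_{j+1}\big(H(s_{j+1})-H(s_j)\big).$$
Since $H$ is nonincreasing, the last sum is at most $\int_0^{s_2}(H(s)-H(s_2))\,ds$. As $s_2=t/8$, this proves (3.6). ∎

## 4. Proof of the main results

We use the following results of Ambrosio, Gigli and Savaré.

**(R1)** [3, Theorems 1.1, 3.14, 3.15]. Let $Y$ be a Polish space with a fully supported Borel probability measure $n$. Let $\mathcal E$ be a strongly local, symmetric, mass preserving Dirichlet form on $L^2(Y,n)$ satisfying $\mathrm{BE}(K,\infty)$. Suppose that every bounded $f\in\mathbb V$ with $\Gamma(f)\le1$ has a continuous representative. Suppose also that the supremum $d_{\mathcal E}(x,y)$ of $f(y)-f(x)$ over these representatives is a complete distance inducing the topology. Then $(Y,d_{\mathcal E},n)$ is $\mathrm{RCD}(K,\infty)$ and $\mathcal E=2\,\mathsf{Ch}$.

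**(R2)** [2], [3, Theorem 4.17]. On an $\mathrm{RCD}(K,\infty)$ space $(X,d,m)$, the form $2\,\mathsf{Ch}$ is strongly local and satisfies $\mathrm{BE}(K,\infty)$. A function $f\in L^2(m)$ satisfies $\Gamma(f)\le1$ exactly when it has a $1$-Lipschitz representative; in particular the form is irreducible. The entropy $\operatorname{Ent}_m$ is geodesically $K$-convex. Finally, for every $\nu\in\mathscr P_2(X)$ of finite entropy and every $s>0$,
$$\frac{d^+}{ds}\frac{W_2^2(p_s^x,\nu)}2+\frac K2W_2^2(p_s^x,\nu)\le\operatorname{Ent}_m(\nu)-\operatorname{Ent}_m(p_s^x).\tag{4.1}$$

### 4.1. Construction of the metric space

*Proof of Theorem 1.1(i).* By (1.2) and monotonicity, $H(t)<\infty$ for all $t>0$. In particular $m_t\ll m\otimes m$.

Let $\mathcal L=\{f\in\mathbb V\cap L^\infty:\Gamma(f)\le1\}$. Choose Borel functions $f_i\in\mathcal L$ that are $L^2$-dense in $\mathcal L$, and set
$$d(x,y):=\sup_i|f_i(x)-f_i(y)|\in[0,\infty].$$
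By (2.2), $P_tg$ is a multiple of an element of $\mathcal L$ whenever $g$ is bounded. Hence the $f_i$ span a dense subspace of $L^2(m)$. By Theorem 3.7 and (1.2),
$$\Theta(t):=\int d^2dm_t<\infty\quad\text{for all }t>0,\qquad\lim_{t\downarrow0}\Theta(t)=0.$$

*Separability.* For $r>0$, let $Z_r=\{x:m(B_r(x))=0\}$. The set $\{(x,y):x\in Z_r,\ d(x,y)<r\}$ is null for $m\otimes m$, and hence for $m_t$. Therefore
$$m(Z_r)\le m_t(\{d\ge r\})\le r^{-2}\Theta(t).$$
Letting $t\downarrow0$ gives $m(Z_r)=0$. So there is a Borel set $X_0$ of full measure such that every ball centered in $X_0$ has positive measure. Every uniformly separated subset of $X_0$ is then countable, and $X_0$ is separable for $d$.

*Finiteness.* By separability, the relation $d<\infty$ divides $X_0$ into countably many Borel classes. If $C$ is one of them, then $\Theta(t)<\infty$ gives $m_t(C\times C^c)=0$. Thus $P_t1_C=1_C$ for all $t$, and $\mathcal E(1_C)=0$. By irreducibility, one class has full measure. We replace $X_0$ by this class.

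*The realization.* Identify the points of $X_0$ at zero distance, and let $(Y,d)$ be the completion. The natural map $\iota:X_0\to Y$ is Borel, because $Y$ is separable and preimages of balls are Borel. The measure $n=\iota_\sharp m$ has full support.

Each $f_i$ descends to a bounded $1$-Lipschitz function on $Y$. Since these functions span a dense subspace, composition with $\iota$ maps $L^2(Y,n)$ onto $L^2(X,m)$. We use this identification to transfer $\mathcal E$ to $Y$.

Any $f\in\mathcal L$ is an a.e. limit of some of the $f_i$. It is therefore $1$-Lipschitz on a set of full measure, which is dense in $Y$. So it has a $1$-Lipschitz representative, and this is its only continuous representative. Consequently $d_{\mathcal E}\le d$. The functions $f_i$ show that $d_{\mathcal E}\ge d$. All the hypotheses of (R1) now hold, and (i) follows. ∎

### 4.2. The lower bound

**Proposition 4.1.** *Let $(X,d,m)$ be $\mathrm{RCD}(K,\infty)$. Let $\pi$ be a probability measure on $X\times X$ with first marginal $m$ and $\operatorname{Ent}(\pi\,|\,m\otimes m)\le R<\infty$. Then*
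$$\int_0^\infty e^{-\kappa s}\big(H(s)-R\big)_+\,ds\le\frac12\int d^2\,d\pi.\tag{4.2}$$

*Proof.* We may assume that the right side is finite. Write $\pi=m(dx)\,\pi_x(dy)$. For a.e. $x$, the measure $\pi_x$ has finite entropy and finite second moment.

Apply (4.1) with $\nu=\pi_x$, and with $-\kappa$ in place of $K$. Multiply by $e^{-\kappa s}$ and integrate over $(0,t)$. Since $p_s^x\to\delta_x$ in $W_2$ as $s\downarrow0$,
$$\int_0^te^{-\kappa s}\operatorname{Ent}_m(p_s^x)\,ds\le\operatorname{Ent}_m(\pi_x)\int_0^te^{-\kappa s}ds+\frac12\int d^2(x,y)\,\pi_x(dy).$$
All terms are nonnegative. Integrating in $x$ gives
$$\int_0^te^{-\kappa s}\big(H(s)-R\big)\,ds\le\frac12\int d^2d\pi.$$
Take the supremum over $t$, and recall that $H$ is nonincreasing. ∎

For $K\geq0$ we also need the usual Borell-type argument.

**Lemma 4.2.** *Every $\mathrm{RCD}(0,\infty)$ probability space has finite variance.*

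*Proof.* Fix $x_0$ and let $B=B_1(x_0)$. Choose $r$ with $m(\{d(x_0,\cdot)\ge r\})\le m(B)/e$. For $L>r+2$, let $A$ be a bounded subset of $\{d(x_0,\cdot)\ge L\}$ of positive measure, and put $\theta=(r+1)/(L-1)$.

Consider a $W_2$-geodesic from the normalized restriction of $m$ to $B$ to its normalized restriction to $A$. At time $\theta$ it is concentrated on $\{d(x_0,\cdot)\ge r\}$. Jensen's inequality and the convexity of the entropy give
$$1-\log m(B)\le-(1-\theta)\log m(B)-\theta\log m(A).$$
Hence $m(A)\le e^{-1/\theta}$. Exhausting $\{d(x_0,\cdot)\ge L\}$ by such sets, we see that $d(x_0,\cdot)$ has exponential tails. ∎

### 4.3. Conclusion

*Proof of Theorem 1.1(ii) and (iii).* Suppose that $\mathcal E$ is realized by an $\mathrm{RCD}(K,\infty)$ space of finite variance. Proposition 4.1, with the product measure and $R=0$, gives (1.2). Together with part (i) and Lemma 4.2, this proves (ii).

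For (iii), it remains to compare the two notions of variance on an RCD space $(Y,d,n)$. By (R2), $\Gamma(f)\le1$ implies $\operatorname{Var}_n(f)\le\frac12\operatorname{Var}(Y)$. Conversely, suppose that the variances of the functions $\min\{d(x_0,\cdot),k\}$ are bounded in $k$. By Fatou's lemma, $d(x_0,\cdot)\in L^2(n)$, so $\operatorname{Var}(Y)<\infty$. ∎

*Proof of Theorem 1.2.* The lower bound in (1.3) is Proposition 4.1 with $\pi=m_t$ and $R=H(t)$. For the upper bound, apply Theorem 3.7 to the functions $\min\{d(z,\cdot),k\}$, where $z$ ranges over a countable dense set and $k\in\mathbb N$. This gives the slightly stronger estimate
$$\int d^2dm_t\le256e^{2\kappa t}\int_0^{t/8}\big(H(s)-H(t/8)\big)\,ds.\tag{4.3}$$

Now let $K\ge0$. Condition (1.2) holds by Theorem 1.1(ii). The lower bound in (1.4) is Proposition 4.1 with $\pi=m\otimes m$. By irreducibility, $m_t\to m\otimes m$ weakly as $t\to\infty$. Therefore
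$$\operatorname{Var}(X)\le\liminf_{t\to\infty}\int d^2dm_t\le256\int_0^\infty H(s)\,ds.\qquad∎$$

**Remark 4.3.** For $K<0$, some moment assumption is needed for the necessity of (1.2). Take $\mathbb R$ with a smooth positive probability density proportional to $1/(|x|\log^2|x|)$ for large $|x|$. This is an $\mathrm{RCD}(K,\infty)$ space for some $K<0$. The density has infinite differential entropy. The drift is bounded, so the differential entropies of the measures $p_t^x$ are bounded above uniformly in $x$. Hence $H\equiv\infty$.

## 5. Applications

### 5.1. A spectral criterion

**Corollary 5.1.** *Let $\mathcal E$ satisfy $\mathrm{BE}(K,\infty)$, and suppose that $-\Delta$ has discrete spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. If*
$$\Sigma:=\sum_{k\ge1}\frac{\log(k+1)}{k\,\lambda_k}<\infty,$$
*then $\mathcal E$ is realized by an $\mathrm{RCD}(K,\infty)$ space $Y$. If $K\ge0$, then $\operatorname{Var}(Y)\le C\,\Sigma$, where $C$ is a universal constant.*

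*Proof.* Let $Z(t)=\sum_ke^{-t\lambda_k}$ and $N_j=2^{2^j}-1$. Grouping the eigenvalues with $N_j\le k<N_{j+1}$,
$$\log Z(t)\le\sum_{j\ge0}\log\big(1+N_{j+1}e^{-t\lambda_{N_j}}\big).$$
Integrating in $t$ gives
$$\int_0^\infty\log Z(t)\,dt\le C\sum_{j\ge0}\frac{4^j}{\lambda_{N_j}}\le C'\,\Sigma.$$
The last step uses $\sum_{N_{j-1}<k\le N_j}\log(k+1)/k\ge c\,4^j$, where $N_{-1}=0$.

In particular $P_t$ is Hilbert–Schmidt. By Jensen's inequality,
$$H(t)\le\log\iint p_t^2\,dm\,dm=\log Z(2t).$$
Since $\lambda_1>0$, the form is irreducible. Apply Theorems 1.1 and 1.2. ∎

The variance bound applies in particular to every closed manifold with nonnegative Ricci curvature, with a constant independent of the dimension.

**Example 5.2 (Sharpness).** Let $m$ be the product of the centered Gaussian measures on $\mathbb R$ with variances $1/a_i$, where $\inf_ia_i>0$. Let $\mathcal E(f)=\sum_i\int(\partial_if)^2dm$. This form is irreducible and satisfies $\mathrm{BE}(0,\infty)$, and
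$$H(t)=-\frac12\sum_i\log(1-e^{-2a_it}),\qquad\int_0^\infty H\,dt=\frac{\pi^2}{24}\sum_i\frac1{a_i}.$$
So (1.2) reduces to the classical condition $\sum_i1/a_i<\infty$ for $m$ to be carried by $\ell^2$. For $a_i=i\log^2(i+1)$, condition (1.2) holds although $\int_0^1\sqrt{H(t)/t}\,dt=\infty$.

For $a_i=i\log(i+1)$, no realization exists. Here
$$\log Z(t)=-\sum_i\log(1-e^{-a_it})=O\Big(\frac1{t\log(1/t)}\Big)\quad\text{as }t\downarrow0.$$
Take $t=(\lambda_k\log\lambda_k)^{-1/2}$ in the inequality $k\le e^{t\lambda_k}Z(t)$. This gives
$$\lambda_k\ge c\,(\log k)^2\log\log k$$
for large $k$. On the other hand, by Corollary 5.1, the growth $\lambda_k\ge c\,(\log k)^2(\log\log k)^{1+\varepsilon}$ forces a realization for every $\varepsilon>0$.

### 5.2. The distortion-rate function

Shannon's distortion-rate function of $(X,d,m)$ is
$$\delta(R):=\inf\big\{\mathbb E\,d^2(\xi,\eta):\ \xi\text{ has law }m,\ I(\xi;\eta)\le R\big\},$$
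where $\eta$ is a random point of $X$ and $I$ denotes mutual information. For Gaussian measures it is computed by reverse water-filling [12, Chapter 10]. Under nonnegative Ricci curvature a formula of the same type holds, with the heat entropy as the profile. For a different two-sided estimate involving rate-distortion functions, in Euclidean space, see [18].

**Corollary 5.3.** *On every $\mathrm{RCD}(0,\infty)$ probability space, for all $R\ge0$,*
$$\frac12\int_0^\infty\big(H(t)-R\big)_+dt\;\le\;\delta(R)\;\le\;256\int_0^\infty\big(H(t)-R\big)_+dt.$$

*Proof.* Given an admissible pair $(\xi,\eta)$, let $\xi'$ be a conditionally independent copy of $\xi$ given $\eta$. The law of $(\xi,\xi')$ has both marginals equal to $m$. Its entropy relative to $m\otimes m$ is at most $R$, by the data processing inequality, and its cost is at most $4\,\mathbb E\,d^2(\xi,\eta)$. Proposition 4.1 gives the lower bound.

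For the upper bound, let $t_R=\inf\{t:H(t)\le R\}$. There are three cases.

- If $0<t_R<\infty$, take $t=2t_R$. Then $H(t)\le R<H(t/8)$, so $m_t$ is admissible and (4.3) gives the claim.
- If $t_R=0$, every $m_t$ is admissible, and (4.3) gives $\delta(R)=0$.
- If $t_R=\infty$, then either $R>0$ and the integral is infinite, or $R=0$ and (1.4) applies. ∎

### 5.3. Precompactness without a dimension bound

Sturm's distance $\mathbb D$ between two metric measure spaces is the infimum of the $W_2$ distance between their measures, over all isometric embeddings into a common space. It is complete on spaces of finite variance [22], and it preserves the $\mathrm{RCD}(K,\infty)$ condition in the limit [2]. The next result identifies what replaces the dimension bound in Gromov's precompactness theorem.

**Corollary 5.4.** *A family $\mathcal F$ of $\mathrm{RCD}(K,\infty)$ probability spaces of diameter at most $L$ is relatively compact for $\mathbb D$ if and only if*
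$$\lim_{t\downarrow0}\;\sup_{X\in\mathcal F}\int_0^tH_X(s)\,ds=0.\tag{5.1}$$

*Proof.* We first note that total boundedness is equivalent to the following property.

**(Q)** For every $\varepsilon>0$ there is $n$ such that each $X\in\mathcal F$ contains points $z_1,\dots,z_n$ with $\int\min_id^2(\cdot,z_i)\,dm\le\varepsilon^2$.

Indeed, spaces with at most $n$ points and diameter at most $L$ form a totally bounded set, so (Q) is sufficient. Conversely, approximate the members of a finite net of $\mathcal F$ by finitely supported measures. In a common space, replace each atom by an almost nearest point of $X$. This changes the error by at most a fixed factor and gives (Q).

Assume (Q), and let $C_i$ be the nonnull cells of a Voronoi partition for the points $z_i$. The coupling
$$\pi=\sum_i\frac{m|_{C_i}\otimes m|_{C_i}}{m(C_i)}$$
has entropy at most $\log n$ and cost at most $4\varepsilon^2$. By Proposition 4.1,
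$$\int_0^tH_X(s)\,ds\le t\log n+2e^{\kappa t}\varepsilon^2.$$
This proves (5.1).

Now assume (5.1). Fix $r>0$ and $\eta\in(0,1)$, and put
$$Z=\{x:m(B_r(x))<\eta\},\qquad E=\{(x,y):x\in Z,\ d(x,y)<r\}.$$
Then $(m\otimes m)(E)\le\eta$, so the entropy inequality gives $m_t(E)\le(H_X(t)+\log2)/\log(1/\eta)$. Together with (4.3), this yields
$$m(Z)\le\frac{256e^{2\kappa t}}{r^2}\int_0^tH_X(s)\,ds+\frac{H_X(t)+\log2}{\log(1/\eta)}.$$
Also $H_X(t)\le t^{-1}\int_0^tH_X(s)\,ds$. Choosing first $t$ and then $\eta$, uniformly in $X$, we get $m(Z)\le\min\{r^2,\frac12\}$.

A maximal $2r$-separated subset of $X\setminus Z$ has at most $1/\eta$ points. For these points the integral in (Q) is at most $(4+L^2)r^2$. Hence (Q) holds. ∎
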